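\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\vx}{\mathsf{v}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{A Linear Bound for the Union of Random Minkowski Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C$ be a family of $n$ pairwise-disjoint compact convex sets in the
plane, whose boundaries consist of a total of $N$ algebraic arcs of bounded
degree. Distribute $n$ given radii among the sets by a uniformly random
permutation, and replace each set by its Minkowski sum with a disk of the
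radius it received. We prove that the union of these sums has expected
complexity $O(N)$, whatever the radii are. This is optimal for every $\C$.
It gives $O(n)$ for sets of constant description complexity and $O(sn)$ for
convex $s$-gons, where the best previous bounds were $O(n\log^{2+\eps}n)$
and $O(s^2n\log n)$, respectively, and it answers the questions on these
bounds raised by Agarwal, Har-Peled, Kaplan and Sharir. The same bound holds
when the radii are independent samples from any distribution.

The result depends on the disks being centered at the origin: for scaled
copies of an off-center disk the expected complexity can be
$\Omega(n\log n/\log\log n)$. As an application, we save a logarithmic
factor in the time needed to find an approximately most vulnerable location
of a planar network.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
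\label{sec:intro}

\paragraph{Union of random Minkowski sums.}
Let $\C=\{C_1,\ldots,C_n\}$ be a family of pairwise-disjoint nonempty
compact convex sets in the plane. Suppose that $\bd C_i$ is divided into
$s_i\ge 1$ smooth algebraic arcs, each of degree at most a constant $b$, and
put $N=\sum_i s_i$. (A point counts as one arc, and a segment as two.) Thus
$N=O(n)$ for sets of constant description complexity, and for polygons $N$
is the total number of edges.

Write $D(r)$ for the closed disk of radius $r$ about the origin. Given radii
$r_1,\ldots,r_n$, we call $K_i=C_i\oplus D(r_i)$ the \emph{expansion} of
$C_i$. Its boundary is made of an offset copy of each arc of $\bd C_i$ and a
circular arc around each corner. The endpoints of these arcs are the
\emph{vertices} of $K_i$; if $C_i$ is a point, we place one vertex on the
circle $\bd K_i$. A vertex of the union $\U=\bigcup_i K_i$ is a point of
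$\bd\U$ that is a vertex of some $K_i$ or lies on two of the boundaries
$\bd K_i$. The number of vertices of $\U$ is its \emph{complexity}, denoted
by $\vx(\U)$.

The complexity can be quadratic even for points and segments: expand a row
of points into disjoint disks that cross a stack of long, barely expanded
segments. Agarwal, Har-Peled, Kaplan and Sharir~\cite{AHKS} showed that it
is near-linear in expectation when the radii are assigned at random. In this
paper we determine its exact order of magnitude.

\paragraph{Network vulnerability analysis.}
The problem originates in the following model of an attack on a
network~\cite{AEG}. The links of the network form a set $\E$ of $n$ segments
with disjoint relative interiors. An attack at a point $q$ destroys a link
$e$ with probability $\varphi(d(q,e))$, where $d$ is Euclidean distance and
$1-\varphi$ is a cumulative distribution function. The expected damage is
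$\Phi(q)=\sum_{e\in\E}\varphi(d(q,e))$, and one looks for a point that
nearly maximizes it. Up to scaling, $\Phi(q)$ is the expected depth of $q$
in a sample of randomly expanded links, so bounds on random unions control
the cost of sampling algorithms for this task.

\paragraph{Related work.}
\textbf{(i) \textit{Union of geometric objects.}}
When all the radii are equal, the expansions are pseudo-disks and their
union has linear complexity, by a theorem of Kedem et al.~\cite{KLPS}; see
\cite{APS} for a survey of results of this kind. For random radii, Agarwal
et al.~\cite{AHKS} proved an expected bound of $O(n^{1+\eps})$ for sets of
constant description complexity, and of $O(s^2n\log n)$ for polygons with at
most $s$ vertices each. They asked whether the first bound can be lowered to
$O(n\log n)$, whether the second can be lowered to $O(sn\log n)$, and
whether the logarithm is needed at all, even for segments.

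Har-Peled and Raichel~\cite{HR} improved the first bound to
$O(n\log^{2+\eps}n)$. Their bound applies to the entire randomly weighted
multiplicative Voronoi diagram, of which $\bd\U$ is a level set. To our
knowledge, this bound and the polygonal bound of \cite{AHKS} are the best
ones known. Fan and Raichel~\cite{FR} obtained linear bounds for
multiplicative diagrams of points when the weights are drawn from a set of
constant size, or when the points themselves are random. Agarwal, Kaplan and
Sharir~\cite{AKS} studied unions of objects with random sizes in higher
dimensions.

\noindent\textbf{(ii) \textit{Network vulnerability analysis.}}
The probabilistic attack model and the first approximation algorithm for it
are due to Agarwal et al.~\cite{AEG}. The algorithm was simplified
in~\cite{AHKS}, where it was shown to find a $(1-\delta)$-approximation in
$O(\delta^{-4}n\log^3n)$ expected time.

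\paragraph{Our models.}
We work in the two models of \cite{AHKS}.

\medskip
\noindent\textbf{\textit{The density model.}}
The radii are independent samples from one distribution on the non-negative
reals.

\medskip
\noindent\textbf{\textit{The permutation model.}}
A multi-set $\Theta$ of $n$ non-negative radii is fixed, and is matched to
the members of $\C$ by a uniformly random bijection.

\medskip
In either model, $\psi(\C)$ denotes the supremum of $\EE[\vx(\U)]$ over all
distributions, or over all multi-sets. Conditioning on the multi-set of
sampled values turns the first model into the second, so upper bounds need
only be proved for permutations. As in \cite{AHKS}, degeneracies (a zero
radius, two tangent boundaries, three boundaries through a point, or a
vertex of one expansion on the boundary of another) are resolved by an
infinitesimal perturbation of the radii.

\paragraph{Our results.}
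Our main result removes all the logarithmic factors from the previous
bounds, along with the quadratic dependence on $s$.

\begin{theorem}\label{thm:main}
Let $\C$ be a family of pairwise-disjoint compact convex sets in $\reals^2$
whose boundaries consist of a total of $N$ algebraic arcs of degree at most
$b$. In the permutation model, for every multi-set of radii,
$\EE[\vx(\U)]=O(N)$. The constant of proportionality depends only on $b$.
\end{theorem}

The bound is $O(n)$ for segments and for all sets of constant description
complexity, and $O(sn)$ for $s$-gons, which answers the three questions
mentioned above. If the radii are small enough, the expansions are disjoint
and $\vx(\U)\ge N$. The theorem is therefore tight for each individual
family. For such families this also settles a fourth question of
\cite{AHKS}, whether the two models are asymptotically equivalent.

\begin{cor}\label{cor:tight}
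For every family $\C$ as in Theorem~\ref{thm:main}, $\psi(\C)=\Theta(N)$ in
both models.
\end{cor}

The \emph{depth} of a point is the number of expansions that contain it in
their interior. The Clarkson--Shor technique~\cite{CS} extends the bound to
points of small depth.

\begin{cor}\label{cor:levels}
In both models, and for every $k\ge1$, the arrangement of $K_1,\ldots,K_n$
has an expected number of $O(Nk)$ vertices of depth at most $k$.
\end{cor}

Theorem~\ref{thm:main} cannot follow from an argument that works equally
well for every convex shape in place of the disk. It already fails when the
disk is shifted.

\begin{theorem}\label{thm:offcenter}
Let $B$ be the disk of radius $3/4$ centered at $(0,1/4)$. For infinitely
many $n$ there are pairwise-disjoint points and segments $C_1,\ldots,C_n$,
and a distribution of radii, such that in the density model the expected
complexity of $\bigcup_i (C_i\oplus r_iB)$ is $\Omega(n\log n/\log\log n)$.
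\end{theorem}

Finally, Corollary~\ref{cor:levels} yields a better running time for the
algorithm of \cite{AHKS}.

\begin{theorem}\label{thm:nva}
Given $\E$ and $\varphi$ as above, $0<\delta<1$, and a constant $c$, one can
compute in $O(\delta^{-4}n\log^2n)$ expected time a point $\tilde q$ that
satisfies $\Phi(\tilde q)\ge(1-\delta)\max_q\Phi(q)$ with probability at
least $1-n^{-c}$.
\end{theorem}

As in \cite{AHKS,HR}, we examine the sets in order of their radii. The new
ingredient is an exchange argument, presented in Section~\ref{sec:chords}.
The event that the expansion of $C_i$ cuts a segment inside $C_j$ is just as
likely as the event obtained by swapping the places of $i$ and $j$ in the
order. After the swap, the cuts become contacts between two families of
pairwise-disjoint convex sets, and there are only linearly many such
contacts. This counts the cuts made at all scales of radii at once, and
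shows that a random segment is cut $O(1)$ times on average. In
Section~\ref{sec:convex} we pass from segments to curved boundaries and
prove Theorem~\ref{thm:main} and Corollary~\ref{cor:levels}.
Theorems~\ref{thm:offcenter} and~\ref{thm:nva} are proved in
Sections~\ref{sec:offcenter} and~\ref{sec:nva}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case of Chords}
\label{sec:chords}

In this section we bound the number of pieces into which the union cuts a
fixed segment inside one of the sets. The sets may be arbitrary
pairwise-disjoint compact convex sets, and no general position is needed.

Call a segment \emph{flat} if it makes an angle of at most $\pi/6$ with the
$x$-axis. A rectangle is flat if two of its sides are flat. These are its
\emph{top} and \emph{bottom} sides, and the other two are its \emph{lateral}
sides. A convex set \emph{enters} a flat rectangle if it meets the rectangle
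but neither of its lateral sides.

\subsection{Convex sets entering rectangles}

The following lemma is a variant of the theorem of Pach, Suk and
Treml~\cite{PST} that two families of pairwise-disjoint convex bodies have
linearly many tangencies. The case we need has a short direct proof.

\begin{lemma}\label{lem:rect}
Consider $m$ pairwise-disjoint flat rectangles and at most $n$
pairwise-disjoint compact convex sets, none of which meets the top side of a
rectangle. There are at most $2n+9m$ pairs $(C,W)$ in which the set $C$
enters the rectangle $W$.
\end{lemma}

\begin{proof}
Let $C$ enter $W_1,\ldots,W_k$, where $k\ge3$. Since $C$ is not contained in
$W_i$, it meets $\bd W_i$, necessarily in the relative interior of the
bottom side. Choose a point $z_i\in C$ there, and let $\ell_i$ be the line
through that side. A segment from $z_i$ to a point outside $W_i$ that lies
on or above $\ell_i$ would meet the top side or a lateral side of $W_i$.
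Hence $z_j$ lies strictly below $\ell_i$ for all $j\ne i$. It follows that
the points $z_i$ have distinct $x$-coordinates, and that the slope of
$z_iz_j$ lies between the slopes of $\ell_i$ and $\ell_j$.

Call the points $z_i$, other than the leftmost and the rightmost, the
\emph{inner contacts} of $C$. From an inner contact $z_i$ there emanate two
flat segments contained in $C$, one to the left and one to the right, which
run strictly below $\ell_i$ and end on other rectangles. It suffices to show
that there are at most $9m$ inner contacts in total.

From each corner on the upper boundary of a rectangle, shoot a ray upwards,
and mark the first point, if any, at which it meets another rectangle. There
are at most $4m$ marks, and they divide the bottom sides into at most $5m$
open intervals. We claim that each interval contains at most one inner
contact, which will complete the proof.

Fix an interval. The points that lie directly below it, and are not
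separated from it vertically by a rectangle, form an open trapezoid $\tau$
that is disjoint from all the rectangles. The interval is the ceiling of
$\tau$. The floor of $\tau$, if there is one, is part of a single top side
or lateral side. In the latter case we may assume, after a reflection, that
the floor descends from left to right.

Suppose that the ceiling contains two inner contacts $z,z'$, with $z$ to the
left of $z'$. They belong to different sets. Let $g$ be the segment that
leaves $z$ to the right. It does not meet the floor, because it avoids all
top sides, and a lateral floor descends more steeply than $g$ does. Nor can
$g$ end in $\tau$. So $g$ passes through a point $y\in\tau$ directly below
$z'$. The segment that leaves $z'$ to the left now goes into the triangle
$zz'y$. It stays below the ceiling and does not end in $\tau$, so it meets
$zy\subseteq g$. This contradicts the disjointness of the sets.
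\end{proof}

\subsection{The exchange argument}

Let $\sigma$ be a uniformly random permutation of $\{1,\ldots,n\}$. Given
radii $\theta_1\ge\cdots\ge\theta_t>0$, put
\begin{equation}\label{eq:prefix}
   \U_u=\bigcup_{v\le u}\bigl(C_{\sigma(v)}\oplus D(\theta_v)\bigr),
   \qquad u=0,\ldots,t .
\end{equation}
The sets $C_{\sigma(w)}$ with $w>t$ are not expanded and are not part of
these unions.

\begin{lemma}\label{lem:chord}
For each $j$, fix a flat segment $\gamma_j\subseteq C_j$. If $t\le n/40$,
then for every $w>t$ the expected number of connected components of
$\gamma_{\sigma(w)}\setminus\U_t$ is at most $10$.
\end{lemma}

\begin{proof}
Let $u\le t$, and let $i,j$ be distinct indices outside
$\{\sigma(1),\ldots,\sigma(u-1)\}$. We say that \emph{$i$ splits $j$ at step
$u$} if the closed interval
\[
   I_u(i,j)=\gamma_j\cap\bigl(C_i\oplus D(\theta_u)\bigr)
\]
is nonempty, is disjoint from $\U_{u-1}$, and contains neither endpoint of
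$\gamma_j$. This relation depends on $\sigma$ only through
$\sigma(1),\ldots,\sigma(u-1)$. Given these values, and for any $w>u$, the
pair $(\sigma(u),\sigma(w))$ is uniformly distributed over the ordered pairs
of distinct remaining indices. Hence there is a number $a_u$, the same for
all $w>u$, such that
\begin{equation}\label{eq:swap}
   a_u=\Pr[\,\sigma(u)\text{ splits }\sigma(w)\text{ at step }u\,]
      =\Pr[\,\sigma(w)\text{ splits }\sigma(u)\text{ at step }u\,].
\end{equation}
Put $A=a_1+\cdots+a_t$.

In passing from $\U_{u-1}$ to $\U_u$, the number of components of the
uncovered part of $\gamma_{\sigma(w)}$ grows by at most one, and it grows
only if $\sigma(u)$ splits $\sigma(w)$ at step $u$. The first expression in
\eqref{eq:swap} therefore gives
\begin{equation}\label{eq:comp}
   \EE\bigl[\text{number of components of }
      \gamma_{\sigma(w)}\setminus\U_u\bigr]\le 1+A
   \qquad (0\le u\le t,\ w>u).
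\end{equation}
We use the second expression to show that $A\le9$. Let $X$ be the number of
pairs $(u,w)$, with $u\le t<w$, such that $\sigma(w)$ splits $\sigma(u)$ at
step $u$. Let $m$ be the total number of components of the sets
$\gamma_{\sigma(u)}\setminus\U_{u-1}$, for $u\le t$. By \eqref{eq:swap} and
\eqref{eq:comp},
\begin{equation}\label{eq:exp}
   \EE[X]=(n-t)A \qquad\text{and}\qquad \EE[m]\le t(1+A).
\end{equation}
We claim that $X\le4n+18m$ for every $\sigma$.

Consider a pair $(u,w)$ counted by $X$. Let $x\in\gamma_{\sigma(u)}$ and
$p\in C_{\sigma(w)}$ realize the distance between these two disjoint sets.
Then $x\in I_u(\sigma(w),\sigma(u))$, so $x$ is not an endpoint of
$\gamma_{\sigma(u)}$. Hence $p-x$ is perpendicular to $\gamma_{\sigma(u)}$,
and its length is at most $\theta_u$. It points either downwards or upwards.
By symmetry, it suffices to show that there are at most $2n+9m$ downward
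pairs.

Let $\nu_u$ be the downward unit normal of $\gamma_{\sigma(u)}$. The
interval $I_u(\sigma(w),\sigma(u))$ of a downward pair lies in the relative
interior of a component $J$ of $\gamma_{\sigma(u)}\setminus\U_{u-1}$. For
each such component $J$, choose a closed segment $J'\subseteq J$ whose
relative interior contains all the intervals of the downward pairs $(u,w)$
that lie in $J$, and form the flat rectangle
\[
   W_J=\{x+\lambda\nu_u \mid x\in J',\ 0\le\lambda\le\theta_u\}.
\]

These rectangles are pairwise disjoint. This is clear for two rectangles
with the same $u$. For $u<u'$, a common point would give
$x+\lambda\nu_u=x'+\lambda'\nu_{u'}$, with $x\in\gamma_{\sigma(u)}$,
$x'\notin\U_{u'-1}$, and $0\le\lambda,\lambda'\le\theta_u$. The angle
between $\nu_u$ and $\nu_{u'}$ is at most $\pi/3$, so
\[
   \|x-x'\|^2\le\lambda^2+\lambda'^2-\lambda\lambda'\le\theta_u^2 .
\]
Thus $x'\in C_{\sigma(u)}\oplus D(\theta_u)\subseteq\U_{u'-1}$, a
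contradiction. (Sectors of angle $\pi/3$ play a similar role in the analysis
of circular arcs in~\cite{AHKS}.)

The top side of $W_J$ lies in $C_{\sigma(u)}$, so it is disjoint from all
the sets $C_{\sigma(w)}$ with $w>t$. If $(u,w)$ is a downward pair whose
interval lies in $J$, then $C_{\sigma(w)}$ meets $W_J$ at the point $p$. It
misses the lateral sides of $W_J$, because these have length $\theta_u$ and
start at the endpoints of $J'$, which are at distance more than $\theta_u$
from $C_{\sigma(w)}$. So $C_{\sigma(w)}$ enters $W_J$, and the claim follows
from Lemma~\ref{lem:rect}.

Taking expectations and using \eqref{eq:exp}, we get
$(n-t)A\le4n+18t(1+A)$. Since $t\le n/40$,
\[
   A\le\frac{4n+18t}{n-19t}\le\frac{178}{21}<9 ,
\]
and \eqref{eq:comp} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case of Convex Sets}
\label{sec:convex}

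We now prove Theorem~\ref{thm:main}. We bound the number of vertices of a
union by the number of points where certain smaller unions cross the
boundaries of the original sets. We then bound the number of these crossings
by the number of crossings with a few chords of each set, and apply
Lemma~\ref{lem:chord}. All implied constants depend only on $b$.

\paragraph{Smoothing.}
Let $\eps>0$ be smaller than every radius and than half the distance between
any two of the sets. Replace each $C_i$ by $C_i\oplus D(\eps)$, and subtract
$\eps$ from each radius. This does not change the expansions or their
vertices, at most doubles $N$, and keeps the degrees bounded. We may thus
assume that each $\bd C_i$ is a closed $C^1$ curve. We call the endpoints of
its $s_i$ arcs \emph{breakpoints}. Moving each point by $r>0$ along the
outer normal maps $\bd C_i$ bijectively onto the boundary of
$C_i\oplus D(r)$, and maps the breakpoints to its vertices.

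\paragraph{Caps.}
We use six coordinate frames, obtained from one another by rotations through
multiples of $\pi/3$. In a given frame, let $\beta_j$ be the arc of
$\bd C_j$ on which the outer normal is within $\pi/6$ of the upward
direction. It is the graph of a concave function, and all its chords are
flat. Let $\gamma_j$ be the chord that joins its endpoints, and let
$T_j\subseteq C_j$ be the \emph{cap} bounded by $\beta_j$ and $\gamma_j$.
The six arcs $\beta_j$, one from each frame, cover $\bd C_j$.

\paragraph{Generic radii.}
Fix a countable subfield $\mathbb F$ of $\reals$ over which all these sets,
arcs and chords are defined. A sequence $\theta_1>\cdots>\theta_t>0$ is
\emph{generic} if its terms are algebraically independent over $\mathbb F$.
Subsequences of a generic sequence are generic, and so are the sequences
\[
   \theta^{(u)}=(\theta_1-\theta_u,\ldots,\theta_{u-1}-\theta_u),
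   \qquad u\le t.
\]
Expand distinct sets by distinct terms of a generic sequence. The resulting
boundaries cross each other, the curves $\bd C_j$, and the chords $\gamma_j$
transversally. No such crossing is a vertex of an expansion, an endpoint of
a chord, or a point on the boundary of a further expansion. Indeed, the
radii that violate one of these conditions form a semi-algebraic set defined
over $\mathbb F$. By the semi-algebraic Sard theorem this set has empty
interior, so it lies in the zero set of a nonzero polynomial over
$\mathbb F$; see~\cite{BCR}. Since all the arcs have bounded degree, there
is also a constant $\kappa\ge1$ such that an arc of an expansion meets an
arc of another expansion, or an arc of some $\bd C_j$, in at most $\kappa$
points.

Generic sequences are dense, and a small change in the radii does not change
the complexity of a nondegenerate union. It therefore suffices to prove
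Theorem~\ref{thm:main} for generic radii.

\subsection{From vertices to crossings}

The next lemma adapts the standard planarity argument for additively
weighted Voronoi diagrams (see, e.g.,~\cite{Sh}). The adaptation is needed
because a set may be cut into many pieces by the cells of other sets.

\begin{lemma}\label{lem:vor}
Let $\theta_1>\cdots>\theta_t$ be generic, and put
\[
   \U=\bigcup_{u\le t}\bigl(C_u\oplus D(\theta_u)\bigr),\qquad
   \U^{(u)}=\bigcup_{v<u}\bigl(C_v\oplus D(\theta_v-\theta_u)\bigr).
\]
Then
$\vx(\U)=O\bigl(\sum_{u\le t}\bigl(s_u+|\bd C_u\cap\bd\U^{(u)}|\bigr)\bigr)$.
\end{lemma}

\begin{proof}
Write $K_u=C_u\oplus D(\theta_u)$ and $f_u(y)=d(y,C_u)-\theta_u$. The
regions
\[
   V_u=\{y \mid f_u(y)<f_v(y)\text{ for all }v\ne u\}
\]
are pairwise disjoint. On $\bd C_u$ we have $f_u=-\theta_u$, and
$f_v\ge-\theta_v>-\theta_u$ for $v>u$. So a point of $\bd C_u$ lies in $V_u$
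exactly when it lies outside $\U^{(u)}$. Cut $\bd C_u$ at its breakpoints
and at the points of $\bd\U^{(u)}$. Call those of the resulting open arcs
that lie outside $\U^{(u)}$ the \emph{pieces} of $C_u$. They lie in $V_u$,
and there are at most $s_u+|\bd C_u\cap\bd\U^{(u)}|$ of them.

At most $\sum_u s_u$ vertices of $\U$ are vertices of a single expansion.
Let $q$ be any other vertex. It lies on two boundaries, and hence in none of
the regions $V_u$. For each of the two indices $u$ with $q\in\bd K_u$, join
$q$ by a segment, called a \emph{spoke}, to its nearest point on $C_u$,
called the \emph{foot}. If $y\ne q$ lies on this spoke and $v\ne u$, then
\[
   f_v(y)\ge f_v(q)-\|q-y\|\ge-\|q-y\|=f_u(y).
\]
Equality would mean that $q\in\bd K_v$ and that $y$ also lies on the spoke
from $q$ to $C_v$. Then $\bd K_u$ and $\bd K_v$ would be tangent at $q$,
which is excluded. So the spoke, apart from $q$, lies in $V_u$. Its foot is
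not a breakpoint, and therefore lies on a piece of $C_u$.

Spokes from different vertices to the same set $C_u$ are disjoint, since
they are outer normals with different feet, and they meet $C_u$ only at
their feet. Spokes of different vertices that lead to different sets are
disjoint because the regions $V_u$ are. For the same reason, a spoke to
$C_u$ avoids the pieces of all other sets. We thus obtain a planar
multigraph without loops, whose nodes are the pieces, and which has one
edge, drawn along two spokes, for each vertex $q$. Each piece lies in a
single arc of its set, so two nodes are joined by at most $\kappa$ edges. By
Euler's formula, the number of edges is at most $3\kappa$ times the number
of pieces.
\end{proof}

\subsection{From crossings to chords}

\begin{lemma}\label{lem:cap}
Let $\U$ be the union of the expansions of some members of $\C$ by generic
radii, and let $S$ be the set of indices of the other members. In each of
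the six frames,
\[
   \sum_{j\in S}|\beta_j\cap\bd\U|
   =O\Bigl(\vx(\U)+N+\sum_{j\in S}|\gamma_j\cap\bd\U|\Bigr).
\]
\end{lemma}

\begin{proof}
Let $Y$ denote the quantity inside the $O(\cdot)$. Cut $\bd\U$ at its
vertices, and at no more than four additional points on each expansion, into
$O(Y)$ closed \emph{edges} of two kinds. On a \emph{steep} edge the outer
normal stays within $\pi/4$ of the leftward or of the rightward direction.
On a \emph{gentle} edge it stays within $\pi/4$ of the upward or of the
downward direction. We treat the two kinds separately.

\paragraph{Steep edges.}
The chords of a steep edge make an angle of at least $\pi/4$ with the
$x$-axis, whereas those of $\beta_j$ are flat. So the edge meets $\beta_j$
at most once. Followed downwards from such a point, it stays in $T_j$ until
it ends or meets $\gamma_j$. We charge the crossing to the lower endpoint of
the edge in the first case, and to a point of $\gamma_j\cap\bd\U$ in the
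second. The caps are pairwise disjoint, so each point is charged at most
twice, and steep edges contribute $O(Y)$ crossings.

\paragraph{Gentle edges.}
Let $z\in\beta_j\cap\bd\U$, and let $z^*$ be the point of $\gamma_j$
directly below $z$. We claim that the open segment $zz^*$ contains at most
one point of the gentle edges.

Let $y$ be such a point, lying on the boundary of $K_l=C_l\oplus D(r_l)$,
and let $p$ be the point of $C_l$ nearest to $y$. The segment $yp$ has
length $r_l$ and makes an angle of at most $\pi/4$ with the vertical. Since
$y$ is interior to $T_j$ and $p\notin T_j$, this segment meets $\bd T_j$ at
some point $w$. If $p$ is lower than $y$, then $w\in\gamma_j$, because the
chords of $\beta_j$ are flat, and we put $y'=z^*$. If $p$ is higher than
$y$, then similarly $w\in\beta_j$, and we put $y'=z$.

In both cases, either $w=y'$ or the segment $wy'$ is flat. In the latter
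event the triangle $wyy'$ has an angle of at most $\pi/4$ at $y$ and of at
least $\pi/3$ at $y'$. Hence $\|w-y'\|<\|w-y\|$, and
\[
   \|p-y'\|\le\|p-w\|+\|w-y'\|<\|p-y\|=r_l .
\]
By convexity, the whole segment $yy'$, except for $y$, lies in the interior
of $K_l$. Since $z\in\bd\U$, we must have $y'=z^*$. But then no point of
$\bd\U$ lies strictly between $y$ and $z^*$, which proves the claim.

Let $\M$ be the collection of all gentle edges and all chords $\gamma_j$,
for $j\in S$. Each is the graph of a continuous function of $x$. The open
segment $zz^*$ lies in $C_j$ and meets no chord. By the claim, $z$ is
therefore one of the first two points at which the open upward ray from
$z^*$ meets the curves of $\M$, provided that $z$ lies on a gentle edge.

Call a point an \emph{event} if it is an endpoint of a curve of $\M$ or lies
on two such curves. There are $O(Y)$ events. Mark each event, and also the
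first two points at which the open downward ray from it meets the curves of
$\M$. In addition, mark on each $\gamma_j$ the vertical projections of the
breakpoints that lie on $\beta_j$. The marks divide the chords into $O(Y)$
open intervals in total.

For an unmarked point of a chord, neither the point itself nor any of the
first two points of $\M$ above it is an event. So the list of the first two
curves above the point (which may have fewer than two entries) is locally
constant, and hence constant on each interval. Moreover, the part of
$\beta_j$ above an interval of $\gamma_j$ lies in a single arc of $\bd C_j$.
Each interval thus contains $z^*$ for at most $2\kappa$ crossings $z$ with
gentle edges, and each mark is $z^*$ for at most one. Gentle edges
therefore also contribute $O(Y)$ crossings.
\end{proof}

\paragraph{Putting it all together.}
Let $0<\alpha\le1/40$ be a constant, to be fixed shortly, and put
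$t_0=\lfloor\alpha n\rfloor$. For a generic sequence $\theta$ of length
$t\le t_0$, define $\U_t$ as in \eqref{eq:prefix}, and put
\[
   F(\theta)=\EE[\vx(\U_t)],\qquad
   G(\theta)=\EE\bigl[\,|\bd C_{\sigma(t+1)}\cap\bd\U_t|\,\bigr].
\]
Let $F^*$ be the supremum of $F(\theta)$ over all these sequences. It is
finite, since $\vx(\U_t)\le N+\kappa N^2$. The constants $c_1,c_2$ below do
not depend on $\alpha$.

Applying Lemma~\ref{lem:vor} to $C_{\sigma(1)},\ldots,C_{\sigma(t)}$ and
taking expectations, we obtain
\begin{equation}\label{eq:F}
   F(\theta)\le c_1\Bigl(N+\sum_{u\le t}G(\theta^{(u)})\Bigr).
\end{equation}

Next, fix a frame and an index $w>t$. By genericity, every point of
$\gamma_{\sigma(w)}\cap\bd\U_t$ is an endpoint of a component of
$\gamma_{\sigma(w)}\setminus\U_t$. By Lemma~\ref{lem:chord}, the expected
number of these points is at most $20$. Apply Lemma~\ref{lem:cap} to $\U_t$,
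sum over the six frames, and take expectations. All the $n-t$ unexpanded
sets $C_{\sigma(w)}$ play symmetric roles, so
$(n-t)G(\theta)=O(F(\theta)+N+n)$. Since $n\le N$ and $t\le n/40$, this
gives
\begin{equation}\label{eq:G}
   G(\theta)\le \frac{c_2(F^*+N)}{n}.
\end{equation}

Each $\theta^{(u)}$ is a generic sequence of length less than $t_0$, so
\eqref{eq:G} applies to every term of the sum in \eqref{eq:F}. Hence
\[
   F^*\le c_1N+c_1c_2\alpha\,(F^*+N).
\]
Choosing $\alpha=\min\{1/40,\,1/(2c_1c_2)\}$, we conclude that
$F^*\le(2c_1+1)N$.

It remains to pass from $t_0$ radii to all $n$ of them. Suppose first that
$t_0\ge2$. Partition the radii into $O(1/\alpha)$ blocks, each of size at
most $t_0/2$. A vertex of $\U$ is defined by at most two expansions. It is
therefore also a vertex of the union of the expansions whose radii lie in
some two blocks. The radii in two blocks form a generic sequence of length
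at most $t_0$, and they are assigned to a uniformly random tuple of distinct
sets. Summing over the pairs of blocks, we get
$\EE[\vx(\U)]=O(F^*/\alpha^2)=O(N)$.

If $t_0<2$, then $n=O(1)$. For any two expansions $K_i,K_j$, the vertical
lines through their vertices and their leftmost and rightmost points cut the
plane into $O(s_i+s_j)$ slabs, and each slab meets at most two arcs of each
boundary. The two boundaries thus cross $O(s_i+s_j)$ times, and
$\vx(\U)=O(nN)=O(N)$. This completes the proof of Theorem~\ref{thm:main}.
\hfill$\Box$

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
Keep each expansion independently with probability $p=1/(k+1)$. Conditioned
on the sets that are kept and on the multi-set of their radii, the
assignment of radii to sets is still uniform. By Theorem~\ref{thm:main}, the
union of the kept expansions has expected complexity $O(pN)$. A vertex of
depth at most $k$ appears on this union with probability at least
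$p^2(1-p)^k\ge p^2/e$. The expected number of such vertices is therefore
$O(N/p)=O(Nk)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Case of Off-Center Disks}
\label{sec:offcenter}

In this section we prove Theorem~\ref{thm:offcenter}. The disk $rB$ extends
a distance $r$ above the origin, but only $r/2$ below it. An expanded point
can thus reach a segment that could not reach the point with the same
radius, and the exchange argument breaks down.

Fix an integer $L\ge2$, and put $\rho_k=(20L^L)^k$ for $k=0,\ldots,L$. Each
radius equals $\rho_k$ with probability $L^{-k}/16$, for $k=1,\ldots,L$, and
equals $\rho_0$ otherwise. Thus $\Pr[r\ge\rho_k]\le L^{-k}/8$ for $k\ge1$.

Place $L^L$ points on the $x$-axis, at distance $2\rho_L$ apart, so that
their expansions are always disjoint. For each $k=1,\ldots,L$, add a group
$S_k$ of $L^k$ horizontal segments, at the heights
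\[
   \Bigl(\frac34+\frac{i}{8L^k}\Bigr)\rho_k,\qquad i=1,\ldots,L^k .
\]
Make the segments long enough to span the $x$-ranges of all possible
expansions of the points. The number $n$ of sets is between $L^L$ and
$3L^L$, so $L=\Theta(\log n/\log\log n)$.

Say that $S_k$ is \emph{clear} if no segment of $S_1\cup\cdots\cup S_k$ has
radius at least $\rho_k$, and, for each $j>k$, no segment of $S_j$ has
radius larger than $\rho_j$. The probability that $S_k$ is not clear is at
most
\[
   2L^k\cdot\frac{L^{-k}}8+\sum_{j=k+1}^{L}L^j\cdot\frac{L^{-j-1}}8
   \le\frac14+\frac18<\frac12 .
\]

Suppose that $S_k$ is clear. Its segments have radii at most $\rho_{k-1}$
and are more than $2\rho_{k-1}$ apart. Their expansions are therefore
pairwise disjoint, and lie strictly between the heights $\rho_k/2$ and
$\rho_k$. The expansions of the lower groups stay below height
$2\rho_{k-1}<\rho_k/2$. Those of a higher group $S_j$ stay above height
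$\frac34\rho_j-\frac12\rho_j>\rho_k$. Hence a point of radius $\rho_k$
forms a vertex of the union with each of the $L^k$ segments of $S_k$.

The radii of the points are independent of those of the segments. The
expected complexity of the union is thus at least
\[
   \sum_{k=1}^{L}L^L\cdot\frac{L^{-k}}{16}\cdot\frac12\cdot L^k
   =\frac{L^{L+1}}{32}=\Omega\Bigl(\frac{n\log n}{\log\log n}\Bigr),
\]
as asserted. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Network Vulnerability Analysis}
\label{sec:nva}

To prove Theorem~\ref{thm:nva} we run the algorithm of
\cite[Section~5]{AHKS} unchanged, and sharpen only its time analysis. We use
the following facts, which are established there.

\begin{itemize}
\item[(a)] The algorithm draws a sequence of random samples of expanded
links. Each member of a sample is a uniformly random link, expanded by an
independent radius from a fixed distribution derived from $\varphi$. The
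$i$-th sample of the first phase has size $O(2^i\log n)$, where
$i\le\lceil\log_2n\rceil$. The second phase uses one sample, of size
$O(\delta^{-2}n\log n)$.

\item[(b)] With probability at least $1-n^{-c}$, the output $\tilde q$
satisfies $\Phi(\tilde q)\ge(1-\delta)\max_q\Phi(q)$, each sample of the
first phase has maximum depth $O(\log n)$, and the last sample has maximum
depth $O(\delta^{-2}\log n)$.

\item[(c)] A sample of size $m$ whose arrangement has $V$ vertices is
processed in $O(m\log m+V)$ expected time.
\end{itemize}

Consider one sample. Condition on the earlier samples, which determine its
size $m$, and on the links that it contains. As in \cite{AHKS}, repeated
links and shared endpoints are separated by an infinitesimal perturbation.
The radii follow the density model, so by Corollary~\ref{cor:levels} the
expected number of vertices of depth at most $k$ is $O(mk)$.

When the event in (b) occurs, all the vertices have depth at most the bound
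stated there. The contribution of this event to the expected total number of
vertices is therefore
\[
   \sum_{i\le\lceil\log_2n\rceil}O(2^i\log n\cdot\log n)
   +O(\delta^{-2}n\log n\cdot\delta^{-2}\log n)
   =O(\delta^{-4}n\log^2n).
\]
In any case, the arrangements have $O(\delta^{-4}n^2\log^2n)$ vertices in
total. We may assume that $c\ge1$, so the complementary event also
contributes $O(\delta^{-4}n\log^2n)$. The terms $m\log m$ in (c) sum to
$O(\delta^{-2}n\log n\log(n/\delta))$, which is within the same bound.
Theorem~\ref{thm:nva} follows. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}

Theorem~\ref{thm:main} shows that randomly assigned radii are, in
expectation and up to a constant factor, no worse than equal radii. We close
with three problems that it leaves open.

(i) Some assumption on the boundaries is necessary, since the expansions of
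two disjoint convex sets can cross arbitrarily often. The number of holes of
the union, however, is bounded in terms of $n$ alone. Is its expectation
$O(n)$ for arbitrary pairwise-disjoint convex sets? Lemma~\ref{lem:chord}
holds in that generality, but Section~\ref{sec:convex} uses the bound
$\kappa$ on the number of crossings.

(ii) We have bounded a single level set of the multiplicatively weighted
Voronoi diagram. This does not improve the bound of \cite{HR} for the whole
diagram, whose expected complexity is conjectured there to be superlinear in
the worst case.

(iii) For off-center disks, is the lower bound of
Theorem~\ref{thm:offcenter} tight?

\begin{thebibliography}{99}

\bibitem{AEG}
P.~K. Agarwal, A.~Efrat, S.~K. Ganjugunte, D.~Hay, S.~Sankararaman, and
G.~Zussman, The resilience of WDM networks to probabilistic geographical
failures, \emph{IEEE/ACM Trans. Netw.} 21 (2013), 1525--1538.

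\bibitem{AHKS}
P.~K. Agarwal, S.~Har-Peled, H.~Kaplan, and M.~Sharir, Union of random
Minkowski sums and network vulnerability analysis, \emph{Discrete Comput.
Geom.} 52 (2014), 551--582. Section numbers refer to arXiv:1310.5647.

\bibitem{AKS}
P.~K. Agarwal, H.~Kaplan, and M.~Sharir, Union of hypercubes and 3D
Minkowski sums with random sizes, \emph{Proc. 45th Internat. Colloq.
Automata, Languages, and Programming}, 2018, 10:1--10:15.

\bibitem{APS}
P.~K. Agarwal, J.~Pach, and M.~Sharir, State of the union (of geometric
objects), in \emph{Surveys on Discrete and Computational Geometry: Twenty
Years Later}, Contemp. Math. 452, AMS, 2008, 9--48.

\bibitem{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor, Applications of random sampling in
computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989),
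387--421.

\bibitem{FR}
C.~Fan and B.~Raichel, Linear expected complexity for directional and
multiplicative Voronoi diagrams, arXiv:2004.09385, 2020.

\bibitem{HR}
S.~Har-Peled and B.~Raichel, On the complexity of randomly weighted
multiplicative Voronoi diagrams, \emph{Discrete Comput. Geom.} 53 (2015),
547--568. Also arXiv:1401.1477.

\bibitem{KLPS}
K.~Kedem, R.~Livne, J.~Pach, and M.~Sharir, On the union of Jordan regions
and collision-free translational motion amidst polygonal obstacles,
\emph{Discrete Comput. Geom.} 1 (1986), 59--71.

\bibitem{PST}
J.~Pach, A.~Suk, and M.~Treml, Tangencies between families of disjoint
regions in the plane, \emph{Proc. 26th Annu. Sympos. Comput. Geom.}, 2010,
423--428.

\bibitem{Sh}
M.~Sharir, Intersection and closest-pair problems for a set of planar discs,
\emph{SIAM J. Comput.} 14 (1985), 448--468.

\end{thebibliography}

\end{document}
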